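\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\NTP}{\mathrm{NTP}_2}
\newcommand{\TP}{\mathrm{TP}_2}
\newcommand{\ord}{{\lhd}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\LO}{LO}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Thm}[Th]{Theorem}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Fact}[Th]{Fact}
\newtheorem*{Def}{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\begin{document}
\title{Interpreting fields in NIP expansions of the real line}
\author{Claude}
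\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Walsberg's conjecture that an NIP expansion of $(\bR,<,+)$ by closed sets defines an infinite field only if it defines a copy of the ordered real field on an interval. We also show that every infinite field equipped with an order of type $\omega$ defines a copy of $(\bN,+,\cdot)$, and that the groups interpretable in $\NTP$ expansions of $(\bN,<)$ are exactly the finitely generated virtually abelian groups.
\end{abstract}
\maketitle

This paper asks which tame expansions of $(\bR,<,+)$ interpret an infinite field. Following \cite{HW21}, call an expansion \textbf{field-type} if it defines operations $\oplus,\otimes$ on a nonempty open interval $I$ such that $(I,<,\oplus,\otimes)$ is isomorphic to $(\bR,<,+,\cdot)$. In the spirit of Zilber's trichotomy, one expects a tame expansion that is not field-type to interpret no infinite field at all. For o-minimal structures this belongs to the theory of Peterzil and Starchenko \cite{PS}. Beyond o-minimality, fields of positive dimension were treated by Hieronymi and Walsberg \cite[Theorem A]{HW21} and by Walsberg \cite[Theorem E]{Wal}. Fields of dimension zero cannot be excluded by geometric tameness: the expansion of $(\bR,<,+)$ by all subsets of all $\bZ^n$ is locally o-minimal and not field-type (see \cite{KTTT}), and it defines a copy of every countable field. Walsberg conjectured that this cannot happen in an NIP expansion by closed sets, and proved several special cases, among them the strongly dependent one \cite{Wal}. We prove the conjecture.\\

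\noindent Parameters are allowed in all definitions and interpretations. An \textbf{expansion by closed sets} is obtained by adding predicates for closed subsets of various $\bR^n$.

\begin{thmA}
An NIP expansion of $(\bR,<,+)$ by closed sets interprets an infinite field if and only if it is field-type.
\end{thmA}

\noindent \emph{Informally, an NIP expansion of $(\bR,<,+)$ cannot hide a field in a nowhere dense set of reals.} Fields of positive characteristic were already excluded by Hieronymi, Nell and Walsberg \cite{HNW}, using a theorem of Shelah and Simon \cite{SS}.\\

\noindent Our starting point is an idea of Hieronymi and Walsberg \cite{HW18}. They show that a dense set of reals with an order of type $\omega$ yields a copy of $\cB=(\mathcal P(\bN),\bN,\in,+1)$. Their proof fixes a sparse sequence of stages, between any two of which every interval splits, and records at which stages the best approximation to a point changes. An abstract field comes with no dense order to which this could be applied. We obtain one, or a substitute for one, by moving an arbitrary definable order around with the affine group and passing to a limit. The same method gives two further results, in which NIP is weakened or dropped.

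\subsection*{Fields with an order of type $\omega$} Every NIP expansion of $(\bZ,<,+)$ is induced by an NIP expansion of $(\bR,<,+)$ by closed sets that is not field-type (see \cite[Section 2.1]{Wal}). So the conjecture includes the assertion that no NIP expansion of Presburger arithmetic interprets an infinite field. In this discrete case we determine the exact obstruction.

\begin{thmB}
Let $K$ be an infinite field and let $\prec$ be any order on $K$ of type $\omega$. Then $(K,+,\cdot,\prec)$ defines operations $\oplus,\otimes$ such that $(K,\prec,\oplus,\otimes)$ is isomorphic to $(\bN,<,+,\cdot)$.
\end{thmB}

\noindent \emph{Informally, there is no tame way to enumerate a field.} It follows that an expansion of $(\bN,<)$ interprets an infinite field if and only if it interprets $(\bN,+,\cdot)$. In particular it does not if it is $\NTP$ or has a decidable theory. An automatic structure remains automatic, hence decidable, when the length-lexicographic order is added. Thus Theorem B generalizes the theorem of Khoussainov, Nies, Rubin and Stephan \cite[Theorem 3.10]{KNRS} that no infinite integral domain is automatic. The closest earlier results are those of Hieronymi \cite{Hie} and of Hieronymi and Tychonievich \cite{HT}, by which the real field together with a dense subset ordered in type $\omega$ defines $\bZ$. Their arguments rely on the archimedean order of $\bR$, whereas $K$ may be, for instance, an algebraic closure of a finite field.

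\subsection*{Groups} Onshuus and Vicar\'ia \cite{OV} showed that groups definable in models of Presburger arithmetic are virtually abelian. Over the standard model, this needs nothing about Presburger arithmetic except $\NTP$.

\begin{thmC}
A group is interpretable in some $\NTP$ expansion of $(\bN,<)$ if and only if it is finitely generated and virtually abelian.
\end{thmC}

\noindent \emph{Informally, no combinatorially tame expansion of $(\bN,<)$ has more groups than Presburger arithmetic.} For example, $(\bQ,+,\prec)$ has $\TP$ for every order $\prec$ of type $\omega$.

\subsection*{Notations and Terminology}
We refer to \cite{Sim} for NIP. A structure has $\TP$ if some definable family contains, for every $N$, sets $X_{ij}$ ($i,j<N$) such that $X_{ij}\cap X_{ij'}=\emptyset$ for $j\neq j'$, and $\bigcap_{i<N}X_{if(i)}\neq\emptyset$ for every $f:N\to N$. Otherwise it is $\NTP$. An \textbf{$\omega$-order} is a linear order of type $\omega$.

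Let $\cM$ be a structure with universe $M$. A set $X\subseteq M^n$ is a \textbf{limit} of a family $(X_a)$ if for every finite $F\subseteq M^n$ there is an $a$ with $X\cap F=X_a\cap F$. By compactness, the limits of definable families are exactly the externally definable sets. We write $\cM^{\Sh}$ for the expansion of $\cM$ by all of them. By Shelah \cite{She}, if $\cM$ is NIP, then so is $\cM^{\Sh}$.

The set $\LO(X)$ of strict linear orders on a set $X$ is compact in the product topology of $\mathcal P(X^2)$. A group acting on $X$ acts on $\LO(X)$ by homeomorphisms, where $g\ord=\{(gx,gy):x\lhd y\}$.

For a field $K$, let $\Aff(K)$ be the group of maps $x\mapsto \lambda x+t$ with $\lambda\neq0$, and let $\tau_t$ be the translation $x\mapsto x+t$. The groups $\Aff(K)$ and $(K,+)$ are solvable, hence amenable as discrete groups. So each has a left invariant mean, and each of their actions by homeomorphisms on a nonempty compact Hausdorff space preserves a Radon probability measure.

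\section{Proof of Theorem A}

We first show that under NIP any linear order on a field can be traded for a dense one. We then show that no dense order is definable on a set with nowhere dense coordinate projections. The first lemma is a form of a classical observation about almost periodic functions; compare \cite{vNW}.

\begin{Lem}\label{lem:isometry}
Let $K$ be an infinite field, and let $\Aff(K)$ act by isometries on a nonempty totally bounded pseudometric space $(P,\rho)$. Then $\rho(\tau_tp,p)=0$ for all $t\in K$ and $p\in P$.
\end{Lem}
\begin{proof}
The number $\sup_p\rho(gp,p)$ depends only on the conjugacy class of $g$. The translations $\tau_t$ with $t\neq 0$ are all conjugate, so it takes a single value $r$ on them. Let $\epsilon>0$ and let $p_1,\dots,p_k$ be an $\epsilon$-net in $P$. For every $t$ and $i$ choose a point of the net within $\epsilon$ of $\tau_tp_i$. Since $K$ is infinite, there are $s\neq t$ for which all $k$ choices agree. Then $\rho(\tau_sp_i,\tau_tp_i)\leq2\epsilon$ for all $i$, and so $\rho(\tau_{s-t}p,p)=\rho(\tau_sp,\tau_tp)\leq 4\epsilon$ for all $p$. Thus $r\leq4\epsilon$.
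\end{proof}

\begin{Prop}\label{prop:order}
Let $\cM$ be an NIP structure that defines an infinite field $K$ and a linear order on the set $K$. Then $\cM^{\Sh}$ defines a translation invariant linear order on $K$. This order is dense and has no endpoints.
\end{Prop}
\begin{proof}
Let $\prec$ be the given order, and let $\Omega\subseteq\LO(K)$ be the closure of its orbit under $\Aff(K)$. Every element of $\Omega$ is a limit of the definable family $(g{\prec})_{g\in\Aff(K)}$, and is therefore definable in $\cM^{\Sh}$. Let $\mu$ be an invariant Radon probability measure on $\Omega$. For $x,y\in K$ consider the clopen set
\[
O_{x,y}=\{\ord\in\Omega: x\lhd y\}.
\]
These sets form a class of finite VC dimension. Indeed, if they shatter $k$ points of $\Omega$, then finitely many pairs $(x,y)$ witness this. So they also shatter $k$ points of the orbit of $\prec$, and NIP for the formula $g^{-1}x\prec g^{-1}y$ bounds $k$.

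By Dudley \cite{Dud}, a class of measurable sets of finite VC dimension in a probability space is totally bounded for the pseudometric $\mu(O\mathbin{\triangle}O')$. Since $gO_{x,y}=O_{gx,gy}$, the group $\Aff(K)$ acts on our class by isometries. By Lemma \ref{lem:isometry}, every set $O_{x,y}\mathbin{\triangle}O_{x+t,y+t}$ is null. These sets are open, so they miss the support of $\mu$. Hence any $\ord$ in the support is translation invariant.

Now $(K,+,\lhd)$ is an ordered group, so $K$ has characteristic zero. Thus $(K,+)$ is divisible, and $\lhd$ is dense without endpoints.
\end{proof}

\begin{Def}
A structure has \textbf{choice on} a definable set $Z$ if for every definable family $(X_a)$ of nonempty subsets of $Z$ there is a definable function $\sigma$ such that $\sigma(a)\in X_a$, and $\sigma(a)=\sigma(a')$ whenever $X_a=X_{a'}$.
\end{Def}

\noindent The next lemma is an analogue of \cite[Lemma 3.3]{HW18} for orders that need not be complete. Its proof is the splitting argument of \cite[Section 1]{HW18}, with chosen points in place of best approximations.

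\begin{Lem}\label{lem:chain}
Let $\cM$ be an NIP structure that defines a dense linear order $(Z,\lhd)$ without endpoints and has choice on $Z$. Let $(X_t)$ be a definable family of nowhere dense subsets of $(Z,\lhd)$ that is totally ordered by inclusion. Then $\bigcup_tX_t$ is nowhere dense.
\end{Lem}
\begin{proof}
Taking closures, we may assume that every $X_t$ is closed. Call a maximal convex subset of $Z\setminus X_t$ a \emph{$t$-gap}. Gaps are open. Suppose that $X_s\subseteq X_t$ and that an $s$-gap $I$ contains a point $p$ of $X_t$. As $X_t$ is nowhere dense, $I\setminus X_t$ has points on both sides of $p$. So $I$ contains at least two $t$-gaps.

For every $s$-gap $I$ and every $t$, choice gives a point $\sigma(I,t)\in I\setminus X_t$, uniformly definably. Let $\varphi(c;s,t)$ say that $c\notin X_s\cup X_t$, and that the $t$-gap of $c$ contains $\sigma(I,t)$, where $I$ is the $s$-gap of $c$.

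Suppose that $\bigcup_tX_t$ is dense in a nonempty open interval $J$. We construct indices $t_k$ with $X_{t_0}\subseteq X_{t_1}\subseteq\cdots$, and $t_k$-gaps $I_\eta\subseteq J$ for $\eta\in\{0,1\}^k$. Choose $t_0$ such that $X_{t_0}$ contains two points of $J$, and let $I_\emptyset$ be a $t_0$-gap between them. Given stage $k$, choose $t_{k+1}$ such that $X_{t_{k+1}}$ contains $X_{t_k}$ and meets each of the finitely many $I_\eta$ with $\eta\in\{0,1\}^k$. Let $I_{\eta1}$ be the $t_{k+1}$-gap containing $\sigma(I_\eta,t_{k+1})$, and let $I_{\eta0}$ be any other $t_{k+1}$-gap in $I_\eta$.

If $\eta\in\{0,1\}^k$, $c\in I_\eta$ and $i<k$, then $\varphi(c;t_i,t_{i+1})$ holds if and only if $\eta(i)=1$. So $\varphi$ has the independence property, a contradiction.
\end{proof}

\begin{Def}
A subset of $\bR^n$ is \textbf{thin} if its image under each of the $n$ coordinate functions is nowhere dense in $\bR$.
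\end{Def}

\noindent We use the following result \cite[Theorem B]{HW18}. If an expansion of $(\bR,<,+)$ defines a Cantor set, that is, a nonempty compact nowhere dense subset of $\bR$ without isolated points, then it defines a copy of $\cB$, and so is not NIP. The passage from this to choice is as in \cite{HNW}.

\begin{Lem}\label{lem:choice}
Let $\cR$ be an NIP expansion of $(\bR,<,+)$. Then every nonempty nowhere dense definable $X\subseteq\bR$ has an isolated point, and $\cR$ has choice on every thin definable set.
\end{Lem}
\begin{proof}
Take $u<v$ outside the closure of $X$ such that $(u,v)$ meets $X$. If $X$ had no isolated point, the closure of $X\cap(u,v)$ would be a Cantor set. This proves the first claim.

For $r>0$ let $X^r$ be the set of $x\in X$ at distance at least $r$ from every other point of $X$. Let $r$ be half the supremum of the $r'\in(0,1]$ with $X^{r'}\neq\emptyset$. Then $X^r$ is nonempty and closed. Choose its point of least absolute value, taking the positive one in case of a tie. This choice depends only on $X$ and is uniformly definable. To choose a point from a nonempty subset of a thin set, choose its coordinates one after the other in this way.
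\end{proof}

\begin{Prop}\label{prop:thin}
An NIP expansion of $(\bR,<,+)$ does not define a dense linear order without endpoints on a nonempty thin set.
\end{Prop}
\begin{proof}
Suppose that $\lhd$ is such an order on $Z\subseteq\bR^n$. Call a subset of $Z$ \emph{small} if it is nowhere dense in $(Z,\lhd)$. The small sets form an ideal that contains all singletons and does not contain $Z$. Smallness is a definable condition in definable families. By Lemmas \ref{lem:chain} and \ref{lem:choice}, the union of a definable chain of small sets is small.

Let $X\subseteq Z$ be definable and not small, and let $\pi:X\to\bR$ be a coordinate function. We claim that some fiber of $\pi$ is not small. Applying this claim to the $n$ coordinates in turn gives a singleton that is not small, which is a contradiction.

Let $F$ be the set of $r\in\bR$ such that $\pi^{-1}((r-\epsilon,r+\epsilon))$ is not small for any $\epsilon>0$. Then $F$ is definable. It lies in the closure of $\pi(X)$, so it is nowhere dense in $\bR$. If $L\subseteq\bR\setminus F$ is compact, then $\pi^{-1}(L)$ is covered by finitely many small sets and is therefore small. If $F$ were empty, $X$ would be the union of the chain of small sets $\pi^{-1}([-t,t])$. So $F\neq\emptyset$, and by Lemma \ref{lem:choice} there are $r$ and $\epsilon>0$ with $F\cap[r-\epsilon,r+\epsilon]=\{r\}$. The sets
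\[
\{x\in X: t\leq|\pi(x)-r|\leq\epsilon\}\qquad(t>0)
\]
form a definable chain of small sets, so their union is small. Since $r\in F$, the set $\pi^{-1}([r-\epsilon,r+\epsilon])$ is not small. Hence $\pi^{-1}(r)$ is not small.
\end{proof}

\noindent The next theorem applies to all NIP expansions, whether or not they are expansions by closed sets.

\begin{Thm}\label{thm:thin}
An NIP expansion $\cR$ of $(\bR,<,+)$ does not define an infinite field whose underlying set is thin.
\end{Thm}
\begin{proof}
Such a field carries the lexicographic order of $\bR^n$. By Proposition \ref{prop:order}, $\cR^{\Sh}$ defines a dense linear order without endpoints on it. Since $\cR^{\Sh}$ is NIP, this contradicts Proposition \ref{prop:thin}.
\end{proof}

\noindent The remaining fields are covered by Walsberg's work. An expansion of $(\bR,<,+)$ is \textbf{generically locally o-minimal} if every definable $X\subseteq\bR$ has a dense, relatively open, definable subset near each point of which $X$ agrees with a finite union of points and intervals.

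\begin{Fact}[Walsberg \cite{Wal}]\label{fact:wal}
An NIP expansion of $(\bR,<,+)$ by closed sets is generically locally o-minimal. If $\cR$ is a generically locally o-minimal expansion of $(\bR,<,+)$, then:
\begin{enumerate}
\item every definable subset of $\bR$ has interior or is nowhere dense;
\item every definable surjection has a definable section, and every definable map from an open interval to $\bR^n$ is continuous on some subinterval;
\item if $\cR$ defines a field of topological dimension at least one, then $\cR$ is field-type.
\end{enumerate}
\end{Fact}

\begin{Cor}\label{cor:thin}
Let $\cR$ be a generically locally o-minimal expansion of $(\bR,<,+)$ that is not field-type. Then every definable field is thin.
\end{Cor}
\begin{proof}
If a definable field is not thin, then by (1) one of its coordinate images contains an interval. By (2) this coordinate function has a continuous section over a subinterval. So the field contains an arc, and (3) applies.
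\end{proof}

\begin{proof}[Proof of Theorem A]
A field-type expansion defines an infinite field. Conversely, let $\cR$ be an NIP expansion of $(\bR,<,+)$ by closed sets that interprets an infinite field. By \cite[Theorem E]{HNW}, an NIP expansion satisfying Fact \ref{fact:wal}(1) defines a copy of every structure that it interprets. So $\cR$ defines an infinite field. This field is not thin by Theorem \ref{thm:thin}. Hence $\cR$ is field-type by Corollary \ref{cor:thin}.
\end{proof}

\noindent We do not know whether NIP can be replaced by $\NTP$ in Theorem A. We record one more consequence of the argument.

\begin{Cor}
No NIP expansion of a well-order interprets an infinite field.
\end{Cor}
\begin{proof}
Suppose that one does. Taking lexicographically least representatives, we obtain a definable infinite field $K$ with a definable well-order $\prec$. The Shelah expansion has choice on $K$, and defines a dense order $\lhd$ on $K$ by Proposition \ref{prop:order}. By Lemma \ref{lem:chain} and transfinite induction, every initial segment of $(K,\prec)$ is nowhere dense in $(K,\lhd)$. This includes $K$ itself, which is absurd.
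\end{proof}

\section{Proof of Theorem B}

In this section and the next, $\cM$ is a structure that defines an $\omega$-order $\prec$ on its universe $M$. We write $W_d$ for the finite set $\{x\in M:x\preceq d\}$. We order $M^n$ first by largest coordinate and then lexicographically. This is again a definable $\omega$-order, and we also denote it by $\prec$. The words \emph{least} and \emph{large} refer to these orders. Taking least representatives, we see that $\cM$ defines a copy of every structure that it interprets.

We first check that externally definable sets may be used freely, although $\cM$ need not be NIP. We say that $\cM$ \textbf{codes finite relations} if a single definable family contains all finite subsets of $M^2$, and that $\cM$ is \textbf{closed under limits} if every limit of a definable family is definable.

\begin{Lem}\label{lem:limits}
The structure $\cM^{\Sh}$ is closed under limits. If $\cM^{\Sh}$ codes finite relations, then so does $\cM$. If $\cM^{\Sh}$ has $\TP$, then so does $\cM$.
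\end{Lem}
\begin{proof}
The limits of $\cM$-definable families are closed under boolean operations, products and permutations of coordinates. Let $X\subseteq M^{n+1}$ be a limit of $(X_a)$, and let $\pi:M^{n+1}\to M^n$ be a coordinate projection. Given a finite $F\subseteq M^n$, choose $d$ such that every point of $F\cap\pi(X)$ has a preimage in $X\cap W_d^{n+1}$. Then choose $a$ such that $X_a$ and $X$ agree on $W_d^{n+1}$. The sets $\pi(X)$ and $\pi(X_a\cap W_d^{n+1})$ agree on $F$. So $\pi(X)$ is a limit of an $\cM$-definable family. It follows that every $\cM^{\Sh}$-definable set is such a limit.

Now consider an $\cM^{\Sh}$-definable family of subsets of $M^n$, given by the fibers $X^b$ of a set $X$. Let $X$ be a limit of the $\cM$-definable family $(X_a)$. For all $b$ and $d$ there is an $a$ with $X^b\cap W_d^n=(X_a)^b\cap W_d^n$. So all the sets $X^b\cap W_d^n$ belong to one $\cM$-definable family. The three claims follow. For the last one, take $W_d^n$ large enough to meet each of the finitely many intersections $\bigcap_iX_{if(i)}$ of a given array.
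\end{proof}

\begin{Def}
Let $(S_y)_{y\in Y}$ be a definable family of subsets of $M^n$, with $Y\neq\emptyset$. A \textbf{$d$-cell} is a class of the equivalence relation $S_y\cap W_d^n=S_{y'}\cap W_d^n$ on $Y$. The family is \textbf{perfect} if $y\mapsto S_y$ is not constant on any cell. The \textbf{best approximation} $b(y,d)$ is the least element of the $d$-cell of $y$.
\end{Def}

\noindent There are finitely many $d$-cells, and each is a union of $e$-cells when $d\preceq e$. In a perfect family, every $d$-cell contains at least two $e$-cells once $e$ is large enough. The next lemma is a finite version of the construction of a definable splitting set in \cite[Lemma 1.1]{HW18}.

\begin{Lem}\label{lem:split}
Suppose that $\cM$ defines a perfect family. Then there is a definable family $\cE$ of finite subsets of $M$ such that $\emptyset\in\cE$, and for every $E\in\cE$ there are arbitrarily large $e$ with $E\cup\{e\}\in\cE$.
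\end{Lem}
\begin{proof}
Let $E_y$ be the set of $e\in M$ that have a predecessor $e^-$ and satisfy $b(y,e)\neq b(y,e^-)$. The function $e\mapsto b(y,e)$ is nondecreasing and bounded by $y$, so $E_y$ is finite. Let $\cE=\{E_y:y\in Y\}$. If $y$ is the least element of $Y$, then $E_y=\emptyset$.

Let $y\in Y$, let $d$ be any element with $E_y\subseteq W_d$, and let $U$ be the $d$-cell of $y$. Let $e\succ d$ be least such that $U$ contains more than one $e$-cell. Choose an $e$-cell in $U$ that does not contain the least element of $U$, and let $z$ be its least element. Then $b(z,c)=b(y,c)$ for $c\prec e$, and $b(z,c)=z$ for $c\succeq e$. Moreover $b(z,e^-)$ is the least element of $U$, which is not $z$. So $E_z=E_y\cup\{e\}$.
\end{proof}

\noindent Between consecutive elements of a set in $\cE$ we now store an element of $M$ rather than a single bit. The following criterion is modeled on \cite[Theorem A]{HT}.

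\begin{Prop}\label{prop:code}
Let $(S_y)_{y\in Y}$ be a perfect definable family, and let $\ell:Y\times M^3\to M$ be definable. Suppose that for all $a\in M$ and $m\in\bN$ there are collections $\cL_0,\dots,\cL_m$ of cells, not necessarily definable, such that:
\begin{enumerate}
\item for every $d$, some $d$-cell belongs to $\cL_0$;
\item if $1\leq i\leq m$ and $U\in\cL_{i-1}$ is a $d$-cell, then for all sufficiently large $e$ and all $x\in W_a$ there is an $e$-cell $V\subseteq U$ in $\cL_i$ such that $\ell(y,a,d,e)=x$ for all $y\in V$.
\end{enumerate}
Then $\cM$ codes finite relations.
\end{Prop}
\begin{proof}
Let $\cE$ be as in Lemma \ref{lem:split}. The sets
\begin{equation}\label{eq:code}
\big\{(\ell(y,a,d,e),\ell(y',a,d,e)) : d\prec e\text{ are consecutive elements of }E\big\},
\end{equation}
where $y,y'\in Y$, $a\in M$ and $E\in\cE$, form a definable family. We show that it contains any given finite set $R=\{(x_1,x_1'),\dots,(x_m,x_m')\}$.

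Choose $a$ with $R\subseteq W_a^2$, and take $\cL_0,\dots,\cL_m$ for $a$ and $m$. Choose $e_0$ with $\{e_0\}\in\cE$, and an $e_0$-cell $U_0=U_0'$ in $\cL_0$. Suppose we have $\{e_0,\dots,e_{i-1}\}\in\cE$ and $e_{i-1}$-cells $U_{i-1},U'_{i-1}\in\cL_{i-1}$. Choose $e_i\succ e_{i-1}$ with $\{e_0,\dots,e_i\}\in\cE$, so large that (2) applies to both cells. We obtain $e_i$-cells $U_i\subseteq U_{i-1}$ and $U_i'\subseteq U'_{i-1}$ in $\cL_i$, on which $\ell(\,\cdot\,,a,e_{i-1},e_i)$ has the constant values $x_i$ and $x_i'$ respectively. For $y\in U_m$, $y'\in U_m'$ and $E=\{e_0,\dots,e_m\}$, the set \eqref{eq:code} is $R$.
\end{proof}

\noindent Our perfect families come from group actions. A nonempty compact space on which a group acts is \textbf{minimal} if every orbit is dense. In that case finitely many translates of any nonempty open set cover the space. The idea of improving an order by moving within a space of orders is familiar from the theory of orderable groups; see Morris \cite{Mor}.

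\begin{Lem}\label{lem:minimal}
Suppose that $\cM$ is closed under limits, and let a definable group $\Gamma$ act definably on a definable set $X$. Then there is a definable linear order $\ord$ on $X$ whose orbit closure $\Omega\subseteq\LO(X)$ is minimal. Either the stabilizer of $\ord$ has finite index in $\Gamma$, or the family $(g\ord)_{g\in\Gamma}$ is perfect.
\end{Lem}
\begin{proof}
By compactness and Zorn's lemma, the orbit closure of the restriction of $\prec$ to $X$ contains a minimal closed invariant set $\Omega$. Take any $\ord\in\Omega$. It is a limit of a definable family, hence definable. If the family $(g\ord)$ is constant on a cell, then some nonempty open subset of $\Omega$ contains only one point of the dense orbit of $\ord$. This open set is then a single point, and so $\Omega$ is finite by minimality.
\end{proof}

\noindent We need two lemmas about an arbitrary infinite field $K$. The second uses the usual argument separating compact from weakly mixing behavior in ergodic theory.

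\begin{Lem}\label{lem:dilate}
Let $X\subseteq K$ have infinitely many pairwise disjoint translates, and let $A\subseteq K$ be finite. Then there is a $\lambda\neq0$ such that $\lambda(x-x')\notin X$ for all distinct $x,x'\in A$.
\end{Lem}
\begin{proof}
Each of the finitely many sets $\{0\}$ and $(x-x')^{-1}X$ has infinitely many pairwise disjoint translates. So each is null for an invariant mean on $(K,+)$, and they do not cover $K$.
\end{proof}

\begin{Lem}\label{lem:mix}
Let $\Aff(K)$ act minimally by homeomorphisms on a compact Hausdorff space $\Omega$. Let $O,O'\subseteq\Omega$ be nonempty and open, and let $T\subseteq K$ be finite. Then there is a $g\in\Aff(K)$ such that $gO$ meets $\tau_tO'$ for every $t\in T$.
\end{Lem}
\begin{proof}
Let $\mu$ be an invariant Radon probability measure on $\Omega$, and let $\mathbb E_g$ be a left invariant mean on $\Aff(K)$. On the real Hilbert space $L^2(\mu)$ put
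\[
q(f)=\big(\mathbb E_g\langle f,1_{gO}\rangle^2\big)^{1/2}.
\]
This is an $\Aff(K)$-invariant seminorm with $q(f)\leq\|f\|$.

We claim that the unit ball of $L^2(\mu)$ is totally bounded for $q$. By Bessel's inequality, $\sum_iq(f_i)^2\leq1$ for every finite orthonormal system $(f_i)$. Given $\epsilon>0$, a maximal orthonormal system of vectors satisfying $q(f)>\epsilon$ is therefore finite. On its orthogonal complement we have $q(f)\leq\epsilon\|f\|$. So every point of the unit ball is within $q$-distance $\epsilon$ of the unit ball of a fixed finite dimensional subspace. The claim follows.

By Lemma \ref{lem:isometry}, $q(1_{O'}-1_{\tau_tO'})=0$ for all $t\in K$. Write $\alpha_t(g)=\mu(gO\cap\tau_tO')$. The Cauchy--Schwarz inequality gives $\mathbb E_g|\alpha_0(g)-\alpha_t(g)|=0$. By minimality, $\mu(O)>0$ and $\Omega=h_1O'\cup\dots\cup h_kO'$ for some $h_1,\dots,h_k$. Thus $\mu(O)\leq\sum_i\alpha_0(h_i^{-1}g)$ for every $g$, and so $\mathbb E_g\alpha_0(g)\geq\mu(O)/k>0$. Hence there is a $g$ with
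\[
\alpha_0(g)>\sum_{t\in T}|\alpha_0(g)-\alpha_t(g)|.
\]
For this $g$ we have $\alpha_t(g)>0$ for all $t\in T$.
\end{proof}

\begin{proof}[Proof of Theorem B]
It suffices to show that $(K,+,\cdot,\prec)$ codes finite relations. Indeed, identify $(K,\prec)$ with $(\bN,<)$. If we can quantify over functions with domain $W_d$, then the recursive definitions of addition from the successor function, and of multiplication from addition, become first order.

By Lemma \ref{lem:limits} we may work in $\cM=(K,+,\cdot,\prec)^{\Sh}$, which is closed under limits. Let $\ord$ and $\Omega$ be given by Lemma \ref{lem:minimal} for the action of $\Aff(K)$ on $K$. Consider the additive subgroup
\[
H=\{t\in K:\tau_t\ord=\ord\}.
\]
In each of two cases we verify the hypotheses of Proposition \ref{prop:code}.\\

\noindent\emph{Case 1: $H$ has infinite index in $K$.} Let $Y=\Aff(K)$ and $S_y=y\ord$. The orbit of $\ord$ is infinite, so this family is perfect. Given a $d$-cell $U$ and $a\in K$, call $(\lambda,w,g)\in K\times K\times\Aff(K)$ \emph{suitable} if
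\begin{itemize}
\item[(a)] the orders $\tau_{\lambda x}\ord$, for $x\in W_a$, have pairwise distinct restrictions to $W_w$;
\item[(b)] for every $x\in W_a$ there is a $y\in U$ such that $gy\ord$ and $\tau_{\lambda x}\ord$ agree on $W_w$.
\end{itemize}
This is a definable condition. We show that a suitable triple exists. By Lemma \ref{lem:dilate} applied to $H$, there is a $\lambda$ such that the orders $\tau_{\lambda x}\ord$, for $x\in W_a$, are pairwise distinct. Choose $w$ so large that (a) holds. Let $O$ be the set of elements of $\Omega$ that agree on $W_d$ with the orders $y\ord$, $y\in U$. Let $O'$ be the set of $\ord'\in\Omega$ such that $\tau_{\lambda x}\ord'$ and $\tau_{\lambda x}\ord$ agree on $W_w$ for all $x\in W_a$. Both sets are nonempty and open. By Lemma \ref{lem:mix} there is a $g$ such that the open set $O\cap g^{-1}\tau_{\lambda x}O'$ is nonempty for every $x\in W_a$. This set contains a point $y\ord$ of the dense orbit of $\ord$, and $y$ is as required in (b).

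To define $\ell(y,a,d,e)$, take the least triple $(\lambda,w,g)$ that is suitable for the $d$-cell $U$ of $y$ and for $a$. Let $\ell(y,a,d,e)$ be the $x\in W_a$ such that $gy\ord$ and $\tau_{\lambda x}\ord$ agree on $W_w$, and let it be $0$ if there is none. By (a) this is well defined. By (b) the function $\ell(\,\cdot\,,a,d,e)$ takes every value in $W_a$ on $U$. If $e\succeq d$ is so large that $g^{-1}W_w\subseteq W_e$, then this function is constant on every $e$-cell in $U$. So Proposition \ref{prop:code} applies, with each $\cL_i$ the collection of all cells.\\

\noindent\emph{Case 2: $H$ has finite index in $K$.} Then $(H,+,\lhd)$ is a nontrivial ordered group, so $K$ has characteristic zero. A divisible group has no proper subgroup of finite index, so $H=K$. Thus $(K,+,\lhd)$ is an ordered vector space over $\bQ$. For the rest of the proof we write $<$ for $\lhd$. Intervals, absolute values, maxima and minima refer to this order. It need not be archimedean or compatible with multiplication.

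Let $Y=K$ and $S_y=\{x:x<y\}$. The $d$-cells are two rays and the intervals $(u,v]$, where $u<v$ are consecutive in $(W_d,<)$. Since $<$ is dense, the family is perfect.

Given a $d$-cell $U$ and $a,e\in K$, call $(\lambda,s,\delta)\in W_e^3$ \emph{admissible} if $\delta>0$ and the intervals
\[
I_x=(s+\lambda x,\ s+\lambda x+\delta]\qquad(x\in W_a)
\]
are pairwise disjoint, are contained in $U$, and have their endpoints in $W_e$. There are finitely many admissible triples. If there are any, select the $\prec$-least one among those with maximal $\delta$. For $y\in U$ put $\ell(y,a,d,e)=x$ if $y$ lies in the interval $I_x$ of the selected triple. In all other cases put $\ell(y,a,d,e)=0$. The function $\ell$ is definable.

For $\epsilon>0$ in $K$, call a set \emph{$\epsilon$-long} if it contains an interval $(u,u+\epsilon/k]$ for some $u\in K$ and some positive integer $k$. Fix $a$ and $m$. We choose positive elements $\epsilon_m,\dots,\epsilon_0$ of $K$, in this order. Let $\epsilon_m$ be arbitrary. Given $\epsilon_i$, Lemma \ref{lem:dilate} applied to $[-\epsilon_i,\epsilon_i]$ gives a $\lambda_i$ such that $|\lambda_ix-\lambda_ix'|>\epsilon_i$ for all distinct $x,x'\in W_a$. Put
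\[
\epsilon_{i-1}=\max(\lambda_iW_a)-\min(\lambda_iW_a)+\epsilon_i.
\]
Let $\cL_i$ consist of the $\epsilon_i$-long cells. Rays are $\epsilon_0$-long, so condition (1) of Proposition \ref{prop:code} holds.

For condition (2), let $U$ be a $d$-cell containing $(u,u+\epsilon_{i-1}/k]$. The triple
\[
\lambda=\lambda_i/k,\qquad s=u-\min(\lambda W_a),\qquad\delta=\epsilon_i/k
\]
is admissible for all sufficiently large $e$. For such $e$, the intervals $I_x$ of the selected triple have length at least $\epsilon_i/k$. Each $I_x$ is a union of finitely many $e$-cells, say $r$ of them. One of these has length at least $\epsilon_i/(kr)$. This cell belongs to $\cL_i$, and $\ell(\,\cdot\,,a,d,e)$ has the constant value $x$ on it.
\end{proof}

\begin{Cor}
An expansion of $(\bN,<)$ interprets an infinite integral domain if and only if it interprets $(\bN,+,\cdot)$.
\end{Cor}
\begin{proof}
If it interprets an infinite integral domain, then it defines a copy of the fraction field on a subset of some $\bN^n$. This subset has a definable $\omega$-order, so Theorem B applies. Conversely, $(\bN,+,\cdot)$ defines a copy of the field $\bQ$.
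\end{proof}

\noindent An expansion of $(\bR,<,+)$ is \textbf{locally o-minimal} if every bounded definable subset of $\bR$ is a finite union of points and intervals. For these structures Theorem B explains the example from the introduction.

\begin{Cor}
A locally o-minimal expansion of $(\bR,<,+)$ defines an infinite field if and only if it is field-type or defines a copy of $(\bN,+,\cdot)$.
\end{Cor}
\begin{proof}
Suppose that it defines an infinite field $K\subseteq\bR^n$ and is not field-type. By Corollary \ref{cor:thin}, $K$ is thin. By local o-minimality, $K$ has finitely many points in every bounded set. Ordering $K$ first by the maximum norm and then lexicographically gives a definable $\omega$-order, so Theorem B applies. The converse is clear.
\end{proof}

\section{Proof of Theorem C}

We keep the conventions of the previous section. The following lemma extracts $\TP$ from the pattern of changes of best approximations.

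\begin{Lem}\label{lem:tp2}
Let $Y$ be a nonempty definable set and let $\mathcal F$ be a definable family of subsets of $Y^2$. Suppose that for every $m$ there are equivalence relations $\sim_0,\dots,\sim_m$ on $Y$, each a limit of $\mathcal F$, such that for $i<m$ every $\sim_i$-class is a union of at least two $\sim_{i+1}$-classes. Then $\cM$ has $\TP$. In particular, $\cM$ has $\TP$ if it defines a perfect family.
\end{Lem}
\begin{proof}
Fix $N$ and take such relations for $m=N^2$. Let $b_i(y)$ be the least element of the $\sim_i$-class of $y$, so that $b_0(y)\preceq\dots\preceq b_m(y)\preceq y$. For every $P\subseteq\{0,\dots,m-1\}$ there is a $y_P\in Y$ such that $b_i(y_P)\neq b_{i+1}(y_P)$ exactly when $i\in P$. To find it, descend through the classes, passing at step $i$ to the subclass that contains the least element if $i\notin P$, and to another subclass if $i\in P$.

Let $W$ be a finite initial segment of $Y$ that contains every $y_P$. For $i,j<N$ put
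\[
X_{ij}=\{y\in W: b_{iN}(y)=b_{iN+j}(y)\neq b_{iN+j+1}(y)\}.
\]
On $W$ the function $b_k$ depends only on the restriction of $\sim_k$ to $W$, which is the restriction of a member of $\mathcal F$. So the $X_{ij}$ belong to a definable family that does not depend on $N$. Since $b_k(y)$ is nondecreasing in $k$, the sets $X_{ij}$ with fixed $i$ are pairwise disjoint. Given $f:N\to N$, let $P=\{iN+f(i):i<N\}$. Then $y_P\in\bigcap_iX_{if(i)}$.

For the last claim, take a perfect family and choose $d_0\prec d_1\prec\cdots$ such that every $d_i$-cell contains at least two $d_{i+1}$-cells. Let the $\sim_i$-classes be the $d_i$-cells.
\end{proof}

\begin{Cor}\label{cor:subgroups}
Suppose that $\cM$ is $\NTP$. Let $H$ be a definable group and let $(X_a)$ be a definable family of subsets of $H$. Then there is a finite bound on the length of chains of subgroups of $H$ that are limits of $(X_a)$.
\end{Cor}
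\begin{proof}
Apply Lemma \ref{lem:tp2} to the partitions of $H$ into left cosets, with $\mathcal F$ the family of the sets $\{(x,y):x^{-1}y\in X_a\}$.
\end{proof}

\begin{proof}[Proof of Theorem C]
A finitely generated virtually abelian group is an extension of some $\bZ^k$ by a finite group. In coordinates, its multiplication is given by finitely many integer affine maps. So it is interpretable in $(\bN,<,+)$, which is NIP and hence $\NTP$.

Conversely, let $G$ be interpretable in an $\NTP$ expansion $\cM$ of $(\bN,<)$. We may assume that $G$ is definable and, by Lemma \ref{lem:limits}, that $\cM$ is closed under limits. By Lemma \ref{lem:tp2} no definable family is perfect. Let $G\times G$ act on $G$ by $(g,h)x=gxh^{-1}$. Lemma \ref{lem:minimal} gives a definable linear order $\ord$ on $G$ whose stabilizer has finite index in $G\times G$. Let $H$ be the set of $h\in G$ such that both $(h,1)$ and $(1,h)$ stabilize $\ord$. Then $H$ is a definable subgroup of finite index, and $\lhd$ is a bi-invariant order on $H$. We show that $H$ is finitely generated and abelian.\\

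\noindent The convex subgroups of $H$ form a chain, and each is a limit of the family of intervals $[h^{-1},h]$. So they are definable, and by Corollary \ref{cor:subgroups} there are only finitely many, say
\[
\{1\}=C_0\subsetneq C_1\subsetneq\dots\subsetneq C_k=H.
\]
Conjugation preserves the order and hence this finite chain, so every $C_i$ is normal in $H$. The ordered group $C_{i+1}/C_i$ has no proper nontrivial convex subgroup, so it is archimedean. By H\"older's theorem it embeds in $(\bR,<,+)$. It is therefore either infinite cyclic or densely ordered. In the second case the sets
\[
S_y=\{x\in C_{i+1}:xC_i\lhd yC_i\}\qquad(y\in C_{i+1})
\]
form a perfect family: moving $yC_i$ down slightly changes $S_y$ without changing its intersection with a given finite set. So every $C_{i+1}/C_i$ is infinite cyclic. As $\bZ$ has no nontrivial order preserving automorphism, $H$ acts trivially on each of these quotients by conjugation. Thus $H$ is finitely generated and nilpotent. Being ordered, it is torsion-free.\\

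\noindent Suppose that $H$ is not abelian. Then its second center contains an element $u$ that is not central. For $v\in H$ let $D_v=\{[v,h]:h\in H\}$. These sets form a definable family. The map $h\mapsto[u,h]$ is a nontrivial homomorphism from $H$ to its center, so $D_u$ is a free abelian group of finite positive rank. Moreover $[u^n,h]=[u,h]^n$ for all $n$. Hence
\[
D_u\supsetneq D_{u^2}\supsetneq D_{u^4}\supsetneq\cdots
\]
is an infinite chain of subgroups. This contradicts Corollary \ref{cor:subgroups}.
\end{proof}

\end{document}
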